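# The dilation formula for wave operators in $\mathbb R^3$ for scaling-critical potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Richard and Tiedra de Aldecoa proved that the wave operator of $-\Delta+V$ on $\mathbb R^3$ equals $1+R(A)(S-1)$ up to a compact operator if $|V|\le C\langle x\rangle^{-\sigma}$ with $\sigma>7$. We prove this formula whenever $|V|^{1/2}(-\Delta)^{-1}|V|^{1/2}$ is compact. This covers every $\sigma>2$, every $V\in L^{3/2}$ and every Rollnik potential, with no symmetry assumption and no assumption on eigenvalues or resonances. We also prove a converse, which shows that the exponents $2$ and $3/2$ are sharp.

## 1. Introduction

Let $H_0=-\Delta$ and $H=H_0+V$ in $L^2=L^2(\mathbb R^3)$, with $V$ real. Put
$$W_\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}e^{-itH_0},\qquad S=W_+^*W_-.$$
Let $D_rf(x)=r^{3/2}f(rx)$, and define the generator of dilations $A$ by $D_{e^\tau}=e^{i\tau A}$. Set
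$$R(\nu)=\frac12\Big(1+\tanh\pi\nu-\frac{i}{\cosh\pi\nu}\Big)=\frac1{1+ie^{-\pi\nu}},\qquad K(V)=W_--1-R(A)(S-1).$$
Compactness of $K(V)$ is the analytic input needed to interpret Levinson's theorem as an index theorem.

### Previous results

The following results all assume $|V(x)|\le C\langle x\rangle^{-\sigma}$.

- Kellendonk and Richard [KR] conjectured a version of the formula in the setting $\sigma>3$.
- Richard and Tiedra de Aldecoa [RT] proved that $K(V)$ is compact for $\sigma>7$.
- Alexander and Rennie [AR] treated higher dimensions. They state the three-dimensional case for $\sigma>5$, as does [Al, Theorem 2.17]. This is the weakest hypothesis I know of in $\mathbb R^3$.
- Inoue [In] reached $\sigma>2$ on the half-line, with a Hilbert–Schmidt remainder. This corresponds to the $s$-wave of a radial potential, and the proof uses Jost solutions.

The proofs in $\mathbb R^3$ use the threshold resolvent expansions of Jensen and Kato [JK]. These also give the zero-energy limit of the scattering matrix for $\sigma>5$.

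### New results

Let $\dot H^1=\{u\in L^6:\nabla u\in L^2\}$, with dual $\dot H^{-1}$. Let $[V]$ be the best constant in
$$\int|V||u|^2\le[V]\,\|\nabla u\|^2,\qquad u\in\dot H^1.$$
Write $v=|V|^{1/2}$ and $w=v\operatorname{sgn}V$, and define
$$\mathcal V=\{V\text{ real}:\ u\mapsto vu\text{ is compact from }\dot H^1\text{ to }L^2\}.$$
Equivalently, $v(-\Delta)^{-1}v$ is compact. For $V\in\mathcal V$, compactness gives
$$[V1_{X_n}]\to0,\qquad X_n=\{|x|>n\}\cup\{|V|>n\}.\tag{1.1}$$
Together with Rellich's theorem, this shows that $\mathcal V$ is the closure of the real bounded compactly supported functions in the norm $[\cdot]$.

The Sobolev and Hardy inequalities give $[V]\le C\|V\|_{3/2}$ and $[|x|^{-2}]=4$. So $\mathcal V$ contains $L^{3/2}$ and every bounded $V=o(|x|^{-2})$. It also contains the Rollnik class, for which $v(-\Delta)^{-1}v$ is Hilbert–Schmidt.

If $V\in\mathcal V$ or $[V]<1$, we define $H$ as a form sum, with form domain $H^1$. Put
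$$\mathcal Z=\{\phi\in\dot H^1:(-\Delta+V)\phi=0\},\qquad\mathcal Z_0=\mathcal Z\cap L^2,\qquad\kappa=\dim\mathcal Z/\mathcal Z_0.$$
Thus $\mathcal Z_0=\ker H$, and $\kappa$ counts zero-energy resonances. Let $\mathfrak h=L^2(\mathbb S^2)$, let $P$ be the projection onto the constants in $\mathfrak h$, and let $S(k)$ be the scattering matrix at energy $k^2$.

**Theorem 1.** *Let $V\in\mathcal V$.*

*(a) The operator $H$ has finitely many eigenvalues, counted with multiplicity. The wave operators exist, and their range is the orthogonal complement of the eigenvectors.*

*(b) There are compact operators $K,K'$ such that*
$$W_-=1+R(A)(S-1)+K,\qquad W_+=1+(1-R(A))(S^*-1)+K'.$$

*(c) One has $\kappa\in\{0,1\}$. The function $k\mapsto S(k)-1$ is compact-valued and extends norm-continuously to $[0,\infty]$, with $S(\infty)=1$ and $S(0)=1-2\kappa P$.*

**Theorem 2.** *Let $V$ have one sign and satisfy $|V(x)|\le c|x|^{-2}$ with $c<1/4$. Then the wave operators exist, and the following are equivalent:*

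*(i) $K(V)$ is compact;*

*(ii) $r^{-1}\int_{r<|x|<2r}|V|\to0$ both as $r\to0$ and as $r\to\infty$;*

*(iii) $V\in\mathcal V$.*

For $0<|c|<1/4$, the formula therefore fails for $c\langle x\rangle^{-2}$ and for $c|x|^{-2}1_{|x|<1}$. Hence it holds for all potentials with $|V|\le C\langle x\rangle^{-\sigma}$ **if and only if $\sigma>2$**. It holds for all $V\in L^p$ **if and only if $p=3/2$**.

The new statements are Theorem 1(b), (c) and Theorem 2. Spectral results of the type in Theorem 1(a) are known for many critical classes; see for example [IS]. We include a proof because we need it for all of $\mathcal V$.

### Method

We use no threshold resolvent expansion. We write $K(V)$ as a locally compact operator applied to the scattering solutions. We then rescale the solutions of energy $k^2$ to energy $1$. The main estimate, Lemma 6.1, says that they cannot concentrate at the origin as $k\to0$, even if zero is both an eigenvalue and a resonance. They converge to the scattering solutions of a point interaction, for which the remainder vanishes identically.

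Several classical ideas enter: Kato's smoothness theory and pointwise domination of the free resolvent [Ka], Agmon's bootstrap at positive energies [Ag], three-annulus inequalities in the style of L. Simon [Si], and the scaling limit to a point interaction [AGHH]. The identification of $R(A)$ with a Cauchy integral comes from [RT].

**Notation.** $B_r$ is the open ball of radius $r$ about $0$. We fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$. We write $[\Delta,\zeta]u=2\nabla\zeta\cdot\nabla u+u\Delta\zeta$. Unlabelled norms are $L^2$ norms or operator norms between $L^2$ spaces. The Fourier transform is unitary, and inner products are antilinear in the first entry.

Put $V_k(x)=k^{-2}V(x/k)$ and $v_k=|V_k|^{1/2}$. Then $[V_k]=[V]$. For $V\in\mathcal V$, (1.1) gives
$$[V_k1_{|x|>\delta}]=[V1_{|x|>\delta/k}]\to0\quad\text{as }k\to0,\text{ for each }\delta>0.\tag{1.2}$$

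## 2. Free estimates and the remainder operator

Let $G(z)=(H_0-z)^{-1}$. Its kernel $e^{i\sqrt z|x-y|}/(4\pi|x-y|)$ makes sense for $\operatorname{Im}z\ge0$. Put $G_k=G(k^2+i0)$ for $k\ge0$.

Call a real function $b$ a *weight* if $[b^2]<\infty$. By duality, $b$ maps $L^2$ to $\dot H^{-1}$ with norm $[b^2]^{1/2}$. Since $|G(z)F|\le G_0|F|$, all weights $a,b$ satisfy
$$\|aG(z)b\|\le[a^2]^{1/2}[b^2]^{1/2},\qquad\|G(z)b\|_{L^2\to L^6}\le C[b^2]^{1/2}.\tag{2.1}$$
By dominated convergence, both operators are strongly continuous on $\operatorname{Im}z\ge0$.

For $g\in\mathfrak h$ and $k>0$, put
$$E_kg(x)=(2\pi)^{-3/2}k^{1/2}\int_{\mathbb S^2}e^{ik\omega\cdot x}g(\omega)\,d\omega,\qquad E=E_1.$$
Comparing kernels gives $G_k-G_k^*=\pi iE_kE_k^*$. So the kernel of $E_kE_k^*$ is dominated by that of $\frac2\pi G_0$. The $TT^*$ argument gives, uniformly in $k$,
$$\|bE_k\|\le C[b^2]^{1/2},\qquad\|E_k\|_{\mathfrak h\to L^6}\le C.\tag{2.2}$$

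**Lemma 2.1.** *Let $V\in\mathcal V$. The operators $M(z)=wG(z)v$, for $\operatorname{Im}z\ge0$, and $vE_k$, for $k>0$, are compact and norm-continuous. Moreover, $\|M(k^2)\|+\|vE_k\|\to0$ as $k\to\infty$.*

*Proof.* By (1.1), (2.1) and (2.2), we may assume that $V$ is bounded with compact support. Both operators are then Hilbert–Schmidt and continuous in that norm. The limit follows from the standard estimate $\|\langle x\rangle^{-1}G_k\langle x\rangle^{-1}\|=O(1/k)$ [Ag] and from $\pi\|vE_k\|^2\le2\|vG_kv\|$. ∎

For $f\in L^2$, put $f_k=k^{1/2}\hat f(k\,\cdot)\in\mathfrak h$, so that $\|f\|^2=\int_0^\infty\|f_k\|^2\,k\,dk$. Let
$$\mathscr L=L^2((0,\infty),k\,dk;L^2),\qquad\check\Phi(t)=\int_0^\infty e^{-itk^2}\Phi(k)\,k\,dk\quad(\Phi\in\mathscr L).$$
Plancherel's theorem gives $\int\|\check\Phi(t)\|^2dt=\pi\|\Phi\|^2$. Since $e^{-itH_0}f=\int e^{-itk^2}E_kf_k\,k\,dk$, (2.2) gives Kato's estimate
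$$\int_{\mathbb R}\|be^{-itH_0}f\|^2dt\le C[b^2]\|f\|^2.$$
Hence the weak integrals
$$J_b\Phi=i\int_{-\infty}^0e^{itH_0}b\check\Phi(t)\,dt,\qquad I_b\Phi=\frac1\pi\int_{\mathbb R}e^{itH_0}b\check\Phi(t)\,dt$$
define operators $\mathscr L\to L^2$ of norm at most $C[b^2]^{1/2}$. By Plancherel, $(I_b\Phi)_k=E_k^*b\Phi(k)$.

Call $\Phi$ *localized* if it vanishes for $k$ outside a compact subset of $(0,\infty)$. Call $f$ localized if $k\mapsto f_k$ has this property. For localized $\Phi$, inserting a factor $e^{\varepsilon t}$ shows that
$$J_b\Phi=\lim_{\varepsilon\downarrow0}\int G(k^2+i\varepsilon)\,b\Phi(k)\,k\,dk\quad\text{in }L^2.\tag{2.3}$$
Define the *remainder operator*
$$Q_b=J_b-\pi iR(A)I_b,\qquad\|Q_b\|\le C[b^2]^{1/2}.\tag{2.4}$$
The vector $Q_b\Phi$ depends only on the product $b\Phi$.

**Lemma 2.2.** *(a) Let $\Phi$ be localized and $F_k=b\Phi(k)$. Write $\hat F_k(k\omega)$ for the trace $k^{-1/2}(E_k^*F_k)(\omega)$. Along a sequence $\varepsilon\downarrow0$, for almost every $p>0$ and $\omega\in\mathbb S^2$,*
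$$\widehat{Q_b\Phi}(p\omega)=\lim_\varepsilon\int\frac{\hat F_k(p\omega)-\hat F_k(k\omega)}{p^2-k^2-i\varepsilon}\,k\,dk.\tag{2.5}$$
*If all $F_k$ are supported in one ball, one may put $\varepsilon=0$.*

*(b) If $V\in\mathcal V$ and $0<k_0<k_1<\infty$, then $\Phi\mapsto Q_v(1_{[k_0,k_1]}(k)\Phi)$ is compact.*

*Proof.* (a) For $0<\theta\le\pi$, define $\mathcal R_\theta$ by
$$\widehat{\mathcal R_\theta f}(p\omega)=\frac1{\pi i}\int_0^\infty\frac{\hat f(k\omega)}{p^2-e^{i\theta}k^2}\,k\,dk.$$
This is a Mellin convolution with an integrable kernel. On the Fourier side, $k^{-3/2-i\nu}$ is the generalized eigenfunction of $A$ with eigenvalue $\nu$. With $a=\frac12-i\nu$, the operator $\mathcal R_\theta$ is therefore the function of $A$ with symbol
$$\frac1{\pi i}\int_0^\infty\frac{t^{a-1}\,dt}{1-e^{i\theta}t^2}=\frac{e^{i(\pi-\theta)a/2}}{2i\sin(\pi a/2)}=e^{-i\theta/4}e^{-\theta\nu/2}R(\nu).$$
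These symbols are uniformly bounded, so $\mathcal R_\theta\to R(A)$ strongly as $\theta\downarrow0$.

Up to a constant factor, the integral defining $\mathcal R_\theta$ is a Cauchy integral in the variable $k^2$, evaluated at $e^{-i\theta}p^2$. Cauchy integrals have nontangential limits almost everywhere. So for localized $f$,
$$\pi i\,\widehat{R(A)f}(p\omega)=\lim_{\varepsilon\downarrow0}\int\frac{\hat f(k\omega)}{p^2-k^2-i\varepsilon}\,k\,dk\quad\text{a.e.}$$
Apply this to $f=I_b\Phi$ and use (2.3). This gives (2.5).

If the $F_k$ are supported in one ball, then $\|F_k\|_1\le C\|\Phi(k)\|$, because $b\in L^2_{\rm loc}$. The numerator in (2.5) is then at most $C|p-k|\,\|\Phi(k)\|$, and dominated convergence applies.

(b) By (1.1) and (2.4), we may assume that $v$ is bounded with compact support. By (a), the operator followed by the Fourier transform has kernel
$$(2\pi)^{-3/2}\,v(y)\,\frac{e^{-ip\omega\cdot y}-e^{-ik\omega\cdot y}}{p^2-k^2},\qquad k_0\le k\le k_1.$$
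This kernel is Hilbert–Schmidt, because
$$\int_0^\infty\frac{|e^{-ipt}-e^{-ikt}|^2}{(p^2-k^2)^2}\,p^2dp\le\int_{\mathbb R}\frac{|e^{ist}-1|^2}{s^2}\,ds=2\pi|t|.\qquad∎$$

## 3. Stationary formulas

Consider the Lippmann–Schwinger equation
$$u=E_kg-G_kVu,\qquad vu\in L^2.\tag{3.1}$$
Its solutions lie in $L^6$ and satisfy $(\Delta+k^2)u=Vu\in\dot H^{-1}$. Hence they lie in $H^1_{\rm loc}$. Under the substitution $\Phi=wu$, the equation is equivalent to $(1+M(k^2))\Phi=wE_kg$.

Let $\mathcal E_k$ be the space of solutions with $g=0$, and call $k>0$ *exceptional* if $\mathcal E_k\ne0$. If $V\in\mathcal V$, then $\dim\mathcal E_k<\infty$. If $[V]<1$, no $k$ is exceptional. In both cases, (3.1) has a unique solution $U_kg$ for non-exceptional $k$.

We use the Kato–Lavine theorem [RS, Theorems XIII.30 and XIII.31] in the following form. Suppose that $v(H-z)^{-1}v$ and $vG(z)v$ are uniformly bounded for $\operatorname{Re}z$ in a bounded open interval $\mathcal I$ and $0<\operatorname{Im}z<1$. Then
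$$\int_{\mathbb R}\|ve^{-itH}1_{\mathcal I}(H)f\|^2dt\le C\|f\|^2.$$
Moreover, the wave operators exist on $\operatorname{Ran}1_{\mathcal I}(H_0)$ and map this space onto $\operatorname{Ran}1_{\mathcal I}(H)$.

**Lemma 3.1.** *Suppose that $V\in\mathcal V$ or $[V]<1$, and that there are finitely many exceptional $k$. Then $W_\pm$ exist, and their range is the spectral subspace of $H$ for the positive non-exceptional energies. Moreover,*
$$S(k)=1-\pi iE_k^*VU_k\quad\text{for a.e. }k.\tag{3.2}$$
*If $f_k$ vanishes outside a compact set of non-exceptional $k>0$, then*
$$K(V)f=-Q_v\Phi_f,\qquad\Phi_f(k)=wU_kf_k.\tag{3.3}$$

*Proof.* The resolvent identity gives $(1+M(z))\,w(H-z)^{-1}v=M(z)$. The inverse of $1+M(z)$ is uniformly bounded near any compact interval of positive non-exceptional energies. This follows from Lemma 2.1 or from a Neumann series. The Kato–Lavine theorem gives the first assertion.

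Let $f$ be as stated. Then $we^{-itH}W_-f$ is square integrable in $t$. By the intertwining property, it equals $\check\Phi(t)$ for a localized $\Phi$. For $h\in H^2$,
$$\frac d{dt}\langle e^{-itH_0}h,e^{-itH}W_-f\rangle=-i\langle ve^{-itH_0}h,\check\Phi(t)\rangle.$$
Integrating over $(-\infty,0)$ and over $\mathbb R$ gives
$$(W_--1)f=-J_v\Phi,\qquad(S-1)f=-\pi iI_v\Phi.\tag{3.4}$$

It remains to identify $\Phi$. Replacing $f$ by $e^{-itH_0}f$ replaces $\Phi$ by $e^{-itk^2}\Phi$. Pair the resulting first identity in (3.4) with $wh$, where $h$ is bounded with compact support. By (2.3),
$$\int e^{-itk^2}\big\langle h,(1+M(k^2))\Phi(k)-wE_kf_k\big\rangle\,k\,dk=0\quad\text{for all }t.$$
Hence $\Phi=\Phi_f$. Now (3.4) gives (3.2) and (3.3). ∎

We shall use two elementary local facts. Let $u,\phi\in H^1_{\rm loc}$ satisfy $(-\Delta+V)u=\lambda u$ and $(-\Delta+V)\phi=\lambda'\phi$, with $\lambda,\lambda'\ge0$. Let $\zeta\in C_c^\infty$ be real. Green's identity reads
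$$(\lambda-\lambda')\int\zeta u\bar\phi=\int\bar\phi\,[\Delta,\zeta]u=-\int u\,[\Delta,\zeta]\bar\phi.\tag{3.5}$$
Testing the equation against $\zeta^2u$ gives
$$\|\nabla(\zeta u)\|^2+\int V|\zeta u|^2=\|u\nabla\zeta\|^2+\lambda\|\zeta u\|^2.$$
This yields the Caccioppoli inequality
$$\|\nabla(\zeta u)\|^2\le2\|u\nabla\zeta\|^2+2\lambda\|\zeta u\|^2\quad\text{if }[V1_{\operatorname{supp}\zeta}]\le\tfrac12.\tag{3.6}$$
If $\lambda=0$ and $u\in\dot H^1$, then (3.6) also holds, without its last term, for smooth $\zeta$ equal to $1$ near infinity.

## 4. Positive energies

In Sections 4–7, we assume $V\in\mathcal V$.

**Lemma 4.1.** *For $k>0$, one has $\mathcal E_k=\ker(H-k^2)\subset H^1\cap L^{6/5}$.*

*Proof.* If $Hu=k^2u$, then
$$u=-G(k^2+i\varepsilon)Vu-i\varepsilon G(k^2+i\varepsilon)u.$$
The last term tends to $0$ as $\varepsilon\downarrow0$, so $u\in\mathcal E_k$.

For the converse, we may rescale and assume $k=1$. Let $u\in\mathcal E_1$ and $F=Vu$. The number $\langle wu,vG_1v\,wu\rangle=-\int V|u|^2$ is real. Its imaginary part equals $\frac\pi2\|E^*F\|^2$, so $E^*F=0$.

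Choose a smooth function $a$ on $[-1,1]$ that equals $0$ on $[-1,-\frac12]$ and $1$ on $[\frac12,1]$. For $x\ne0$ and $z=x-y$, put
$$L(x,y)=\frac{e^{i|z|}}{4\pi|z|}-\frac i{8\pi^2}\int_{\mathbb S^2}e^{i\omega\cdot z}\,a\Big(\frac{\omega\cdot x}{|x|}\Big)d\omega.$$
Since $E^*F=0$, we have $u(x)=-\int L(x,y)F(y)\,dy$.

The subtracted term in $L$ equals $\frac i{4\pi}\int_{-1}^1e^{it|z|}m(t)\,dt$. Here $m(\cos\theta)$ is the mean of $a(\omega\cdot x/|x|)$ over the circle of directions at angle $\theta$ from $z$. Every $\theta$-derivative of $m(\cos\theta)$ is bounded uniformly in $x$ and $y$. In particular, $m$ has uniformly bounded variation, and one integration by parts gives $|L|\le C|z|^{-1}$.

Suppose that $|y|\le|x|/2$. The angle between $z$ and $x$ is then at most $\pi/6$. So $m(\cos\theta)=1$ for $\theta\le\pi/6$, and $m(\cos\theta)=0$ for $\theta\ge5\pi/6$. Integrate by parts four times. The only boundary term cancels $e^{i|z|}/(4\pi|z|)$, so $|L|\le C|z|^{-4}$. Combining the two bounds gives $|L|\le C|z|^{-1}\langle x\rangle^{-3}$ in this region.

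Let $\mu=\min(\langle x\rangle,n)^3$ with $n\ge1$. If $|y|\ge|x|/2$, then $\mu(x)\le8\mu(y)$. The bounds on $L$ therefore give
$$\mu|u|\le C\,G_0(\mu|V||u|),\tag{4.1}$$
with $C$ independent of $n$. By (2.1) and (1.1), there is $\rho$, independent of $n$, such that
$$\|1_{|x|>\rho}\,v\mu u\|\le\tfrac12\|v\mu u\|.$$
Thus $\|v\mu u\|\le2\langle\rho\rangle^3\|vu\|$. Insert this in (4.1) and let $n\to\infty$. We obtain $\langle x\rangle^3u\in L^6$, so $u\in L^{6/5}\cap L^2$. Finally, $(1-\Delta)u=2u-Vu\in H^{-1}$. Hence $u\in H^1$ and $Hu=u$. ∎

**Proposition 4.2.** *The exceptional points do not accumulate in $(0,\infty)$. The function $k\mapsto wU_k$ extends to a norm-continuous, compact-valued function on $(0,\infty)$, and it tends to $0$ as $k\to\infty$.*

*Proof.* Fix $k>0$. Let $k_n\to k$ with $k_n\ne k$, and let $g_n\rightharpoonup g$ in $\mathfrak h$. Let $u_n$ solve (3.1) for $(k_n,g_n)$, and suppose that $\|wu_n\|$ is bounded.

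We have $wu_n=wE_{k_n}g_n-M(k_n^2)wu_n$. By Lemma 2.1, a subsequence of $wu_n$ converges in $L^2$. Along it, $u_n$ converges weakly in $L^6$ to a solution $u$ for $(k,g)$, and $wu_n\to wu$.

Let $\phi\in\mathcal E_k$. Apply (3.5) to $u_n$ and $\phi$, with $\zeta=\chi(\cdot/\rho)$. The last member of (3.5) is at most
$$C\|u_n\|_{L^6(|x|>\rho)}\big(\|\nabla\phi\|+\|\phi\|_6\big)$$
in modulus. Letting $\rho\to\infty$ gives $\int u_n\bar\phi=0$. Since $\phi\in L^{6/5}$, it follows that $\int u\bar\phi=0$. There is at most one solution for $(k,g)$ that is orthogonal to $\mathcal E_k$ in this sense. So the whole sequence converges to it.

We deduce that $\|wu\|\le C\|g\|$ for all solutions with parameter in a punctured neighbourhood of $k$. Otherwise we could take $\|wu_n\|=1$ and $g_n\to0$, whereas the limit must then be $u=0$. In particular, this punctured neighbourhood contains no exceptional point.

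Taking $g_n=g$ now shows that the orthogonal solution exists for every $g$. Call it $U_kg$. The operator $wU_k$ is bounded, and it is compact because $wU_k=wE_k-M(k^2)wU_k$. We have shown that $wU_{k_n}g_n\to wU_kg$ whenever $g_n\rightharpoonup g$. Hence $wU_{k_n}\to wU_k$ in norm. The limit at infinity follows from Lemma 2.1. ∎

## 5. Zero-energy solutions

The operator $-\Delta+V:\dot H^1\to\dot H^{-1}$ is a compact perturbation of an isomorphism. So it has closed range and $\dim\mathcal Z<\infty$. By scale invariance, there is a constant $C$, independent of $k$, such that
$$\operatorname{dist}_{\dot H^1}(\phi,D_{1/k}\mathcal Z)\le C\|(-\Delta+V_k)\phi\|_{\dot H^{-1}},\qquad\phi\in\dot H^1.\tag{5.1}$$

We shall repeatedly use the following compactness principle.

**(C)** *Let $\Omega\subset\mathbb R^3\setminus\{0\}$ be open, let $\lambda\in\{0,1\}$, and let $k_n\to0$. Suppose that $u_n\in H^1_{\rm loc}(\Omega)$ solve $(-\Delta+V_{k_n})u_n=\lambda u_n$ and are bounded in $L^2_{\rm loc}(\Omega)$. Then a subsequence converges strongly in $L^2_{\rm loc}(\Omega)$ and weakly in $H^1_{\rm loc}(\Omega)$ to a solution of $-\Delta u=\lambda u$.*

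Indeed, (1.2) and (3.6) bound $u_n$ in $H^1_{\rm loc}(\Omega)$. Then (1.2) shows that $V_{k_n}u_n\to0$ in distributions on $\Omega$.

From now on, $\alpha=1/4$.

**Lemma 5.1.** *(a) Every $e\in\mathcal Z_0$ satisfies $|x|^\alpha e\in L^2$.*

*(b) One has $\kappa\le1$.*

*(c) Let $\psi\in\mathcal Z\setminus\mathcal Z_0$, and put $\psi_k=D_{1/k}\psi/\|\psi\|_{L^2(B_{1/k})}$. As $k\to0$, the family $\psi_k$ is bounded in $H^\alpha_{\rm loc}(\mathbb R^3)$. Each of its limit points in $L^2_{\rm loc}$ has the form $c/|x|$ with $c\ne0$.*

*Proof.* Put $\Omega_j=\{2^j<|x|<2^{j+1}\}$. For $\phi\in\mathcal Z$, put $m_j=\int_{\Omega_j}|\phi|^2$.

*Step 1: a three-annulus inequality.* We claim that there is $j_0$ such that, for all $\phi\in\mathcal Z$ and $j>j_0$,
$$m_{j-1}+m_{j+1}\ge\tfrac{13}6m_j,\tag{5.2}$$
$$\int_{\Omega_j}\phi=0\ \Longrightarrow\ m_{j-1}\ge\tfrac32m_j.\tag{5.3}$$

Suppose that one of these fails for a sequence $\phi_n$ and $j_n\to\infty$. Rescale $\Omega_{j_n}$ to $\Omega_0$, and normalize the mass on $\Omega_0$ to be $1$. The mass on $\Omega_{-1}$ is then at most $13/6$. By (3.6) with $\zeta=1-\chi(2\,\cdot)$, the rescaled functions are bounded in $L^6(|x|>1)$. By (C), a subsequence converges in $L^2_{\rm loc}(|x|>\frac12)$ to a harmonic function $h$ that lies in $L^6$ near infinity.

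The spherical harmonic expansion of $h$ contains only the powers $|x|^{-\ell-1}$, $\ell\ge0$. By orthogonality,
$$\int_{\Omega_i}|h|^2=\sum_{\ell\ge0}c_\ell\,2^{(1-2\ell)i}\quad(i\ge-1),\qquad c_\ell\ge0,\quad\sum_\ell c_\ell=1.$$
So the masses of $h$ on $\Omega_{-1}$ and $\Omega_1$ add up to at least $5/2$. If $h$ has mean zero on $\Omega_0$, then $c_0=0$, and its mass on $\Omega_{-1}$ is at least $2$. In either case, Fatou's lemma gives a contradiction.

*Step 2: a dichotomy.* Put $d_j=m_{j+1}-\frac23m_j$. Then (5.2) says that $d_j\ge\frac32d_{j-1}$ for $j>j_0$.

Suppose first that $d_j\le0$ for all $j\ge j_0$. Then $m_j\le C(2/3)^j$. Since $2^{2\alpha}<3/2$, this gives $|x|^\alpha\phi\in L^2$.

Otherwise, $d_{j_1}>0$ for some $j_1\ge j_0$. Then $0<d_j\le(2/3)^{l-j}d_l$ for $j_1\le j\le l$. Put $\Lambda(r)=\|\phi\|_{L^2(B_r)}$. Summing the definition of $d_i$ gives, for $j\ge j_1$,
$$d_j\le\Lambda(2^{j+2})^2\le C+3\sum_{i=j_1}^jd_i\le C'd_j.$$
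So $\phi\notin L^2$. Define $s>\alpha$ by $4^s=3/2$. For some $r_*$, we obtain
$$\Lambda(r)\le C(r/\rho)^s\Lambda(\rho),\qquad r_*\le r\le\rho.\tag{5.4}$$
This dichotomy proves (a). It also shows that $\psi$ satisfies (5.4).

*Step 3: proof of (b).* Let $\mathcal M\subset\mathcal Z$ be two-dimensional. For each $j>j_0$, choose a unit vector $\phi_j\in\mathcal M$ with mean zero on $\Omega_j$. By (5.3), $d_{j-1}(\phi_j)\le0$. Hence $d_i(\phi_j)\le0$ for $j_0\le i<j$.

A limit point $\phi\ne0$ of the $\phi_j$ satisfies $d_i(\phi)\le0$ for all $i\ge j_0$, so it lies in $\mathcal Z_0$. Thus every two-dimensional subspace of $\mathcal Z$ meets $\mathcal Z_0$ nontrivially.

*Step 4: proof of (c).* Take $\phi=\psi$ in (5.4). Enlarge $r_*$ so that $[V1_{|x|>r_*/4}]\le\frac12$ and $\Lambda(r_*)>0$. Let $\rho=1/k\ge r_*$, $r_j=2^{-j}\rho$ and $\chi_j=\chi(2\,\cdot/r_j)$. Choose $l$ with $r_*\le r_l<2r_*$, and write
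$$\chi_0\psi=\chi_l\psi+\sum_{0\le j<l}(\chi_j-\chi_{j+1})\psi.$$

The $j$th summand has $L^2$ norm at most $\Lambda(r_j)$. By (3.6), its gradient has norm at most $Cr_j^{-1}\Lambda(r_j)$. By interpolation and (5.4), its $\dot H^\alpha$ norm is at most
$$C\,2^{-j(s-\alpha)}\rho^{-\alpha}\Lambda(\rho).$$
The term $\chi_l\psi$ is bounded in $H^1$, and $\rho^{-\alpha}\Lambda(\rho)$ is bounded below by (5.4). Summing gives $\|\chi_0\psi\|_{\dot H^\alpha}\le C\rho^{-\alpha}\Lambda(\rho)$.

After rescaling, this says that $\chi(2\,\cdot)\psi_k$ is bounded in $H^\alpha$. Since $\|\psi_k\|_{L^2(B_1)}=1$, (3.6) shows that $(1-\chi(2\,\cdot))\psi_k$ is bounded in $\dot H^1$. So $\psi_k$ is bounded in $H^\alpha_{\rm loc}$.

A limit point $h$ has norm $1$ in $L^2(B_1)$ and lies in $L^6$ near infinity. By (C), it is harmonic away from $0$. The distribution $\Delta h\in H^{-2}_{\rm loc}$ is supported at $0$. It is therefore a multiple of $\delta_0$, since derivatives of $\delta_0$ do not belong to $H^{-2}(\mathbb R^3)$. Liouville's theorem gives $h=c/|x|$, and $c\ne0$. ∎

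## 6. The low-energy limit

**Lemma 6.1 (no concentration).** *There is a constant $C$ such that, for all small $k$, every solution $u\in H^1_{\rm loc}(\mathbb R^3)$ of $(-\Delta+V_k)u=u$ satisfies*
$$\|u\|_{H^\alpha(B_2)}+\|[\Delta,\chi]u\|\le C\|u\|_{L^2(B_3)}.$$
*If $\kappa=0$, then moreover $\chi u=y+e$, where $y\in\dot H^1$ and*
$$\|\nabla y\|+k^{-\alpha}\|e\|\le C\|u\|_{L^2(B_3)}.$$

*Proof.* Normalize $\|u\|_{L^2(B_3)}=1$. By (1.2) and (3.6), $u$ is bounded in $H^1(\frac12<|x|<\frac52)$. Hence
$$(-\Delta+V_k)(\chi u)=\chi u-[\Delta,\chi]u$$
is bounded in $L^2$. It is supported in $B_2$, so it is bounded in $\dot H^{-1}$.

If $\kappa=1$, fix $\psi\in\mathcal Z\setminus\mathcal Z_0$. By (5.1),
$$\chi u=y+c\psi_k+e,\qquad\|\nabla y\|\le C,\qquad e\in D_{1/k}\mathcal Z_0.$$
The term $c\psi_k$ is absent if $\kappa=0$. Taking norms in $L^2(B_1)$ gives $|c|\le C+\|e\|$.

The space $\mathcal Z_0\subset H^1$ is finite-dimensional. So Lemma 5.1(a) and scaling give
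$$\||x|^\alpha e\|\le Ck^\alpha\|e\|,\qquad\|e\|_{H^\alpha}\le Ck^{-\alpha}\|e\|.\tag{6.1}$$
Let $\tilde\chi=\chi(\cdot/2)$ and $z=\tilde\chi(y+c\psi_k)$. Then $\chi u=z+\tilde\chi e$. By Lemma 5.1(c),
$$\|z\|_{H^\alpha}\le C(1+\|e\|).$$

Green's identity (3.5) gives $\langle e,\chi u\rangle=\langle e,[\Delta,\chi]u\rangle$. The function $[\Delta,\chi]u$ is supported in $|x|\ge1$. Using the fractional Hardy inequality $\||x|^{-\alpha}z\|\le C\|z\|_{H^\alpha}$, we obtain
$$\int\tilde\chi|e|^2=\langle e,[\Delta,\chi]u-z\rangle\le C\||x|^\alpha e\|\,(1+\|z\|_{H^\alpha})\le Ck^\alpha\|e\|(1+\|e\|).$$
By (6.1), the left side is at least $(1-Ck^{2\alpha})\|e\|^2$. So $\|e\|\le Ck^\alpha$ for small $k$.

By (6.1) again, $e$ is bounded in $H^\alpha$. Hence so is $\chi u=z+\tilde\chi e$. Together with the $H^1$ bound on the annulus, this proves the lemma. ∎

The substitution $u\mapsto k^{-1/2}u(\cdot/k)$ turns (3.1) into
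$$u=Eg-G_1V_ku,\qquad v_ku\in L^2.\tag{6.2}$$
Let $\tilde U_kg=k^{-1/2}(U_kg)(\cdot/k)$. Put
$$\Gamma(x)=\frac{e^{i|x|}}{4\pi|x|},\qquad\gamma(g)=4\pi i\kappa\,(Eg)(0),\qquad U_*g=Eg+\gamma(g)\Gamma.$$

**Proposition 6.2.** *All sufficiently small $k>0$ are non-exceptional. As $k\to0$,*
$$\|v_k(1-\chi)\tilde U_k\|\to0.\tag{6.3}$$
*Moreover, let $T_k=\chi V_k\tilde U_k$, $T_*g=-\gamma(g)\delta_0$ and $\beta=1/8$. Then*
$$\|T_k-T_*\|_{\mathfrak h\to H^{\beta-2}}\to0.\tag{6.4}$$

*Proof. Step 1: the exterior region.* Let $u$ solve (6.2). Since $\chi u$ has compact support,
$$\chi u=G_1(-\Delta-1)(\chi u)=-G_1\big(\chi V_ku+[\Delta,\chi]u\big).$$
Subtracting this from (6.2) gives
$$(1-\chi)u=Eg+G_1[\Delta,\chi]u-G_1V_k(1-\chi)u.\tag{6.5}$$

Put $\eta_k=[V_k1_{|x|>1}]^{1/2}$, which tends to $0$, and $X=\|g\|+\|u\|_{L^2(B_3)}$. Multiply (6.5) by $v_k1_{|x|>1}$. Since $1_{B_2}$ is a weight, (2.1), (2.2) and Lemma 6.1 give
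$$\|v_k(1-\chi)u\|\le C\eta_kX+\eta_k^2\|v_k(1-\chi)u\|.$$
For small $k$, it follows that
$$\|v_k(1-\chi)u\|\le C\eta_kX,\qquad\|G_1V_k(1-\chi)u\|_6\le C\eta_k^2X,\qquad\|(1-\chi)u\|_6\le CX.\tag{6.6}$$

*Step 2: identification of limits.* Let $k_n\to0$ and $g_n\rightharpoonup g$. Let $u_n$ solve (6.2) for $(k_n,g_n)$, and suppose that $u_n$ is bounded in $L^2(B_3)$. We claim that $u_n\to U_*g$ in $L^2_{\rm loc}$.

By (6.6), (C) and Lemma 6.1, every subsequence has a further subsequence converging in $L^2_{\rm loc}(\mathbb R^3)$ to some $u$. Along it, $[\Delta,\chi]u_n\rightharpoonup[\Delta,\chi]u$ in $L^2$. The distribution $(-\Delta-1)u\in H^{-2}_{\rm loc}$ is supported at $0$. So it equals $\gamma\delta_0$ for some $\gamma\in\mathbb C$, and
$$\chi u=\gamma\Gamma-G_1[\Delta,\chi]u.$$
Passing to the limit in (6.5) gives $(1-\chi)u=Eg+G_1[\Delta,\chi]u$. Hence $u=Eg+\gamma\Gamma$.

If $\kappa=0$, the last part of Lemma 6.1 shows that $\chi u\in\dot H^1$. Since $\Gamma\notin L^6(B_1)$, this forces $\gamma=0$.

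If $\kappa=1$, (3.5) gives $\int\bar\psi_{k_n}(\chi u_n-[\Delta,\chi]u_n)=0$. By Lemma 5.1(c), we may pass to a limit along a further subsequence and obtain
$$\int\frac{h(x)}{|x|}\,dx=0,\qquad h=\chi u-[\Delta,\chi]u.$$
Now $-\Delta(\chi u)=\gamma\delta_0+h$, so $\chi u-\gamma/(4\pi|x|)=G_0h$. The function $h$ lies in $L^2$ and has compact support. So $G_0h$ is continuous, and we have just shown that it vanishes at $0$. Therefore
$$(Eg)(0)+\frac{i\gamma}{4\pi}=0.$$
In both cases $\gamma=\gamma(g)$, which proves the claim.

*Step 3: norm convergence.* For small $k$, all solutions of (6.2) satisfy $\|u\|_{L^2(B_3)}\le C\|g\|$. Otherwise there would be a sequence with $\|u_n\|_{L^2(B_3)}=1$ and $g_n\to0$, contradicting Step 2. Together with (6.6), this shows that small $k$ are non-exceptional, and it proves (6.3).

The operator $U_*:\mathfrak h\to L^2(B_3)$ is compact. Step 2 therefore gives $\tilde U_k\to U_*$ in the norm of operators $\mathfrak h\to L^2(B_3)$. We have
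$$T_k=\chi(\Delta+1)\tilde U_k,\qquad T_*=\chi(\Delta+1)U_*.$$
So $T_k\to T_*$ in norm as operators into $H^{-2}$. By Lemma 6.1, the $T_k$ are uniformly bounded into $H^{\alpha-2}$. This space also contains $\delta_0$. Interpolation gives (6.4). ∎

## 7. Proof of Theorem 1

**Part (a).** By Lemma 2.1 and Propositions 4.2 and 6.2, there are finitely many exceptional points. So Lemma 3.1 applies. By Lemma 4.1, the eigenspaces at the exceptional energies are finite-dimensional.

On the spectral subspace of $H$ for $(-\infty,0]$, we have $\|\nabla u\|\le\|vu\|$. A compact operator can be bounded below only on a finite-dimensional subspace. So this spectral subspace is also finite-dimensional, and (a) follows.

**Part (c).** Lemma 5.1 gives $\kappa\le1$. By (3.2), Lemma 2.1 and Proposition 4.2, $S(k)-1$ is compact, norm-continuous on $(0,\infty)$, and tends to $0$ at infinity. Rescaling (3.2) gives
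$$S(k)-1=-\pi iE^*T_k-\pi iE^*V_k(1-\chi)\tilde U_k.$$
By (2.2) and (6.3), the second term tends to $0$ as $k\to0$. The distributions $T_kg$ are supported in $B_2$. So by (6.4), the first term converges in norm to $-\pi iE^*T_*$. Since $(Eg)(0)=(2\pi)^{-3/2}\,4\pi Pg$,
$$-\pi iE^*T_*g=\pi i\cdot4\pi i\kappa\cdot(2\pi)^{-3}\cdot4\pi\,Pg=-2\kappa Pg.$$

**Part (b).** Write $K=K(V)$. By Proposition 4.2, formula (3.3) extends by continuity to all localized $f$. For a set $\mathcal I\subset(0,\infty)$, let $\Pi_{\mathcal I}=1_{\mathcal I}(\sqrt{H_0})$.

By Lemma 2.2(b), $K\Pi_{[k_0,k_1]}$ is compact for $0<k_0<k_1<\infty$. By (2.4) and Proposition 4.2,
$$\|K\Pi_{(k_1,\infty)}\|\le C\sup_{k>k_1}\|wU_k\|\to0\quad\text{as }k_1\to\infty.$$
It remains to show that $\|K\Pi_{(0,k_0)}\|\to0$ as $k_0\to0$.

Let $f=\Pi_{(0,k_0)}f$ be localized. Split $\Phi_f=\Phi^{\rm in}+\Phi^{\rm out}$, where $\Phi^{\rm in}(k)=\chi(k\,\cdot)\,wU_kf_k$. By scaling and (2.4),
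$$\|Q_v\Phi^{\rm out}\|\le C\sup_{k<k_0}\|v_k(1-\chi)\tilde U_k\|\,\|f\|.\tag{7.1}$$

For a distribution $T$ supported in $B_2$, define $q(T)$ by
$$\widehat{q(T)}(\xi)=\frac{\hat T(\xi)-\hat T(\xi/|\xi|)}{|\xi|^2-1}.$$
The essential cancellation is $q(\delta_0)=0$.

On $|\xi|\le2$, both $\hat T$ and $\nabla\hat T$ are bounded by $C\|T\|_{H^{-2}}$. Hence so is $\widehat{q(T)}$. On $|\xi|\ge2$,
$$|\widehat{q(T)}(\xi)|\le C|\xi|^{-2}\big(|\hat T(\xi)|+\|T\|_{H^{-2}}\big).$$
Put $\|a\|_*=\|a\|_{\dot H^\beta}+\|a\|_{\dot H^{-\beta}}$. Since $\beta<1/2$, these bounds give
$$\|q(T)\|_*\le C\|T\|_{H^{\beta-2}}.\tag{7.2}$$

We have $v\Phi^{\rm in}(k)=kD_kT_kf_k$. These functions are supported in one ball, because $f$ is localized. Lemma 2.2(a) with $\varepsilon=0$ gives
$$Q_v\Phi^{\rm in}=\int_0^{k_0}D_ka_k\,\frac{dk}k,\qquad a_k=k\,q(T_kf_k)=k\,q\big((T_k-T_*)f_k\big).$$
The duality between $\dot H^\beta$ and $\dot H^{-\beta}$ gives
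$$|\langle D_ka_k,D_la_l\rangle|\le\min(k/l,l/k)^\beta\,\|a_k\|_*\|a_l\|_*.$$
By Schur's test and (7.2),
$$\|Q_v\Phi^{\rm in}\|^2\le\frac2\beta\int\|a_k\|_*^2\,\frac{dk}k\le C\sup_{k<k_0}\|T_k-T_*\|^2_{\mathfrak h\to H^{\beta-2}}\,\|f\|^2.\tag{7.3}$$

By Proposition 6.2, the suprema in (7.1) and (7.3) tend to $0$ with $k_0$. Thus $K$ is a norm limit of compact operators. Finally, (a) gives $W_+=W_-S^*$ with $S$ unitary. This yields the second formula, with $K'=KS^*$. ∎

## 8. Proof of Theorem 2

Here $[V]\le4c<1$, so Lemma 3.1 applies, with no exceptional points. The implication (iii)⇒(i) is Theorem 1.

**(ii)⇒(iii).** Condition (ii) and the bound $|V|\le c|x|^{-2}$ give $\|V\|_{L^{3/2}(\Omega_j)}\to0$ as $|j|\to\infty$. The scale-invariant Sobolev inequality on annuli gives
$$\int_{\Omega_j}|V||u|^2\le C\|V\|_{L^{3/2}(\Omega_j)}\int_{\Omega_j}\Big(|\nabla u|^2+\frac{|u|^2}{|x|^2}\Big).$$
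Sum over $|j|>n$ and use Hardy's inequality. This shows that $V$ is a limit in the norm $[\cdot]$ of bounded compactly supported functions.

**(i)⇒(ii).** Let $r_n\to0$ or $r_n\to\infty$, and suppose that $|x|^2V_{r_n}$ converges weak-$*$ in $L^\infty$ to $|x|^2V_*$. It suffices to show that $V_*=0$. Indeed, by weak-$*$ compactness we then have $\int_{\Omega_0}V_r\to0$ as $r\to0$ and as $r\to\infty$. This is (ii), because $V$ has one sign.

*Step 1: $K(V_*)=0$.* We have $K(V_r)=D_r^{-1}K(V)D_r$, and $D_{r_n}\to0$ weakly. Since $K(V)$ is compact, $K(V_{r_n})\to0$ strongly.

Put $b=|x|^{-1}$. Fix $k$ and $g$, and let $u_n$ solve (3.1) for the potential $V_{r_n}$. By (2.1) and (2.2), $\|bu_n\|$ is finite and satisfies $\|bu_n\|\le C\|g\|+4c\|bu_n\|$. So $\|bu_n\|\le C\|g\|$. Hence $u_n$ is bounded in $L^6$ and, by the equation, in $H^1_{\rm loc}$.

Suppose that a subsequence converges to $u$ in $L^2_{\rm loc}$. Along it,
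$$|x|V_{r_n}u_n\rightharpoonup|x|V_*u\quad\text{in }L^2.$$
Thus $u$ solves (3.1) for $V_*$. That solution is unique, because $[V_*]\le4c<1$. So the weak convergence holds for the whole sequence.

Formula (3.3) can be written as $K(V)f=-Q_b(k\mapsto|x|VU_kf_k)$. By dominated convergence in $k$, we get $K(V_{r_n})f\rightharpoonup K(V_*)f$ for localized $f$. Hence $K(V_*)=0$.

*Step 2: $V_*=0$.* Let $g=1$, let $u_k$ solve (3.1) for $V_*$, and put $F_k=V_*u_k$. Apply (3.3) and (2.5) with $f_k=1_{\mathcal I}(k)g$, where $\mathcal I\subset(0,\infty)$ is a compact interval with rational endpoints. For almost every $(p,\omega)$ and every such $\mathcal I$ not containing $p$,
$$\int_{\mathcal I}\frac{\hat F_k(p\omega)-\hat F_k(k\omega)}{p^2-k^2}\,k\,dk=0.$$
So the numerator vanishes almost everywhere. For almost every $k$, the function $\hat F_k(p\omega)$ is therefore independent of $p$.

But $F_k\in\dot H^{-1}$, which means that $\int_0^\infty\int_{\mathbb S^2}|\hat F_k(p\omega)|^2\,d\omega\,dp<\infty$. Hence $F_k=0$. Then $u_k=E_kg$ is a nonzero multiple of $\sin(k|x|)/|x|$. Since $V_*u_k=0$, we conclude that $V_*=0$ almost everywhere. ∎

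## 9. Two consequences

### Levinson's theorem

We use the following Gohberg–Krein index theorem from [KR, Section 4]. Let $\Sigma(k)-1$ be compact-valued and norm-continuous on $[0,\infty]$. Suppose that $1+R(A)(\Sigma-1)$ is Fredholm. Then its index is minus the winding number of $1+R(\nu)(\Sigma(k)-1)$ around the boundary of $[0,\infty]\times[-\infty,\infty]$.

The boundary is oriented so that $k$ decreases on the side $\nu=+\infty$. The winding number is that of the determinant after a finite-rank approximation. Theorem 1 now gives the following.

**Corollary 3.** *For every $V\in\mathcal V$, the number of eigenvalues of $H$, counted with multiplicity, equals the winding number of the following loop: first $S(k)$, with $k$ running from $\infty$ to $0$; then $1-2\kappa R(\nu)P$, with $\nu$ running from $+\infty$ to $-\infty$.*

The second arc contributes $-\kappa/2$.

### The formula conjectured in [KR]

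In [KR], the operator $R(A)$ is replaced by an operator $\boldsymbol\varphi(A)$ that acts as $\varphi_\ell(A)$ in angular momentum $\ell$. These functions satisfy $|\varphi_\ell|\le1$, $\varphi_0=R$ and $\varphi_\ell-R\in C_0(\mathbb R)$.

Let $P_\ell$ be the projection onto spherical harmonics of degree $\ell$. By Theorem 1(c), for $\ell\ge1$ the function $P_\ell(S(k)-1)$ is continuous, compact-valued, and vanishes at $0$ and $\infty$. Its product with a $C_0$ function of $A$ is compact [KR, Section 4]. Theorem 1(c) also gives
$$\sup_k\Big\|\sum_{\ell>n}P_\ell(S(k)-1)\Big\|\to0\quad\text{as }n\to\infty.$$
Hence $(\boldsymbol\varphi(A)-R(A))(S-1)$ is compact. So $W_--1-\boldsymbol\varphi(A)(S-1)$ is compact for every $V\in\mathcal V$. This includes the whole range $\sigma>3$ considered in [KR].

## References

[Ag] S. Agmon, *Spectral properties of Schrödinger operators and scattering theory*, Ann. Scuola Norm. Sup. Pisa (4) 2 (1975), 151–218.

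[AGHH] S. Albeverio, F. Gesztesy, R. Høegh-Krohn, H. Holden, *Solvable Models in Quantum Mechanics*, Springer, 1988.

[Al] A. Alexander, *Trace formula and Levinson's theorem as an index pairing in the presence of resonances*, arXiv:2402.15979.

[AR] A. Alexander, A. Rennie, *Levinson's theorem as an index pairing*, arXiv:2304.04905.

[In] H. Inoue, *Explicit formula for Schrödinger wave operators on the half-line for potentials up to optimal decay*, arXiv:1903.04242.

[IS] A. D. Ionescu, W. Schlag, *Agmon–Kato–Kuroda theorems for a large class of perturbations*, Duke Math. J. 131 (2006), 397–440.

[JK] A. Jensen, T. Kato, *Spectral properties of Schrödinger operators and time-decay of the wave functions*, Duke Math. J. 46 (1979), 583–611.

[Ka] T. Kato, *Wave operators and similarity for some non-selfadjoint operators*, Math. Ann. 162 (1966), 258–279.

[KR] J. Kellendonk, S. Richard, *On the wave operators and Levinson's theorem for potential scattering in $\mathbb R^3$*, Asian-Eur. J. Math. 5 (2012); arXiv:1009.4746.

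[RS] M. Reed, B. Simon, *Methods of Modern Mathematical Physics IV: Analysis of Operators*, Academic Press, 1978.

[RT] S. Richard, R. Tiedra de Aldecoa, *New expressions for the wave operators of Schrödinger operators in $\mathbb R^3$*, arXiv:1210.0143.

[Si] L. Simon, *Asymptotics for a class of non-linear evolution equations, with applications to geometric problems*, Ann. of Math. 118 (1983), 525–571.
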